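\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\prob}{\mathsf{P}}

\title{The Number of Partial Steiner Systems\\ and Matroids of Linear Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithm of the number of partial Steiner systems (sparse paving matroids), and of all matroids, of rank $r$ on $n$ elements up to a factor $1+O((r/n)^{1.01})$, for linear and nearly linear $r$. This identifies the second-order term: it is the one given by the Johnson bound, and not the one given by the construction of Graham and Sloane. The proof combines an explicit colouring with a hierarchical procedure for removing rare conflicts.
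\end{abstract}

\section{Introduction}

\subsection{Steiner systems, codes, and matroids}

In this paper, a \emph{partial Steiner system} is a family of $r$-subsets of $[n]=\{1,\dots,n\}$ no two of which share $r-1$ elements. Such a family is also a stable set of the Johnson graph $J(n,r)$, and a binary code of constant weight $r$ and minimum distance at least $4$. Its largest possible size is denoted by $A(n,4,r)$. The classical bounds are
\begin{equation}\label{eq:classical}
\frac1n\binom nr\le A(n,4,r)\le\frac1{n-r+1}\binom nr .
\end{equation}
The upper bound, due to Johnson~\cite{Johnson}, counts $(r-1)$-sets, and is attained precisely by Steiner systems. For the lower bound, Graham and Sloane~\cite{GS} partition the $r$-sets according to the sum of their elements modulo $n$.

For $0<r<n$, partial Steiner systems are exactly the families of non-bases of sparse paving matroids of rank $r$. We write $s(n,r)$, $p(n,r)$ and $m(n,r)$ for the numbers of sparse paving, paving and arbitrary matroids of rank $r$ on $[n]$. Subfamilies of a partial Steiner system are again partial Steiner systems, and so, as Knuth~\cite{Knuth} observed,
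\begin{equation}\label{eq:knuth}
2^{A(n,4,r)}\le s(n,r)\le p(n,r)\le m(n,r).
\end{equation}
Paving matroids are conjectured to predominate among all matroids~\cite{CR,MNWW}.

\subsection{Asymptotic enumeration}

In fixed rank, these numbers are known to second order.

\begin{theorem}[van der Hofstad, Pendavingh and van der Pol~\cite{HPP}]\label{thm:fixed}
For fixed $r\ge4$, each of $\ln s(n,r)$, $\ln p(n,r)$ and $\ln m(n,r)$ equals
\[
\frac1{n-r+1}\binom nr\bigl(\ln(n-r+1)+1-r+o(1)\bigr)\qquad\text{as }n\to\infty.
\]
\end{theorem}

Kwan, Sah and Sawhney~\cite{KSS} dealt with rank $3$, and Lee~\cite{Lee} obtained a further correction term in fixed rank. Bennett and Frieze~\cite{BF} extended the formula to slowly growing rank, reaching $r=o(\log n)$ for sparse paving matroids. The lower bounds in Theorem~\ref{thm:fixed} and in~\cite{KSS,BF} count the outcomes of random greedy processes. Such processes no longer produce nearly perfect packings when $r$ is much larger than $\log n$.

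Most matroids have linear rank, and in that range the state of knowledge is described by the gap in~\eqref{eq:classical}.

\begin{theorem}[\cite{Knuth,GS,BPP}]\label{thm:old}
Fix $0<\rho\le1/2$ and let $r=\lfloor\rho n\rfloor$. Then
\[
\frac1n\binom nr\le\log_2 s(n,r)\le\Bigl(\frac1{1-\rho}+o(1)\Bigr)\frac1n\binom nr\qquad\text{as }n\to\infty.
\]
\end{theorem}

For $\rho=1/2$, Bansal, Pendavingh and van der Pol~\cite{BPP} proved the same upper bound for all matroids, and pointed out that the remaining factor $2$ comes from~\eqref{eq:classical}. The constant in Theorem~\ref{thm:old} lies between $1$ and $1+\rho+O(\rho^2)$, so the two bounds disagree in the second term. We show that the upper bound has the correct second term.

\begin{theorem}\label{thm:main}
There are constants $\varepsilon>0$ and $C$ such that, for all sufficiently large $n$ and all $n^{1-\varepsilon}\le r\le n/2$,
\[
\Bigl(1-C\bigl(\tfrac rn\bigr)^{1.01}\Bigr)\frac{\binom nr}{n-r+1}
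\le\log_2 s(n,r)\le\log_2 m(n,r)\le
\bigl(1+Cn^{-1/2}\bigr)\frac{\binom nr}{n-r+1}.
\]
\end{theorem}

Thus, for $r=\lfloor\rho n\rfloor$ and $n$ large, each of $\log_2s(n,r)$, $\log_2p(n,r)$ and $\log_2m(n,r)$ equals
\[
\bigl(1+\rho+O(\rho^{1.01})\bigr)\frac1n\binom nr .
\]
For $n^{1-\varepsilon}\le r=o(n)$, each equals $\binom nr/(n-r+o(r))$. The theorem is informative when $r/n$ is small. It does not determine the constant at $r=n/2$, and so does not improve the bounds on the total number of matroids.

\subsection{Packings and partitions}

The main work lies in the lower bound. We obtain it by saving, asymptotically, all of the $r-1$ classes that could be saved in the partition of Graham and Sloane.

\begin{theorem}\label{thm:partition}
There are constants $\varepsilon>0$ and $C$ such that, for all sufficiently large $n$ and all $n^{1-\varepsilon}\le r\le n/2$, all but a fraction $n^{-2}$ of the $r$-subsets of $[n]$ can be partitioned into at most
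\[
n-r+Cr\,(r/n)^{0.01}
\]
partial Steiner systems.
\end{theorem}

Taking the largest class gives the following result on codes.

\begin{corollary}\label{cor:code}
In the same range, $A(n,4,r)=\bigl(1-O((r/n)^{1.01})\bigr)\binom nr/(n-r+1)$.
\end{corollary}

Better partitions than that of Graham and Sloane are known for particular parameters~\cite{EB,BE}, and for fixed $r$ Keevash~\cite{Keevash} showed that partitions into Steiner systems exist for all large admissible $n$. We know of no earlier construction that approaches the second term of the Johnson bound in linear weight.

The idea of the proof is as follows. Colour each set by the sum of its elements in an abelian group. The extensions of a set $Y$ then use all colours except those obtained by repeating an element of $Y$. We add extra points, called pointers, which use these vacant colours by imitating an element of $Y$. This device is modelled on the standard one-factorisation of a complete graph, in which the edge $\{\infty,y\}$ has colour $2y$, and on Teirlinck's large sets of ordered designs~\cite{Teirlinck}. As the elements of a set are not ordered, we use a second coordinate to tell a pointer which element to imitate.

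The resulting rule fails in rare local configurations. In linear rank these cannot be ignored, because a typical $r$-set contains linearly many of them. We divert the affected colours into a small reserve. This creates new and rarer conflicts, which we divert in turn. The overall plan resembles the hierarchical constructions of G\'acs~\cite{Gacs}, and the way in which blocks are combined is a variant of the concatenation used for single-error-correcting codes, as in~\cite{KP}.

\subsection{The remainder of the paper}

Section~\ref{sec:prelim} introduces notation and a product operation on colourings. Section~\ref{sec:cell} contains the explicit colouring. In Section~\ref{sec:repair}, we use the probabilistic method to make its conflicts very rare, and in Section~\ref{sec:large} we pass to arbitrarily large ground sets and prove Theorem~\ref{thm:partition}. In Section~\ref{sec:upper}, we prove the upper bound for general matroids. Section~\ref{sec:final} discusses what remains open.

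\section{Preliminaries}\label{sec:prelim}

We write $Y+x$ for $Y\cup\{x\}$, with the understanding that $x\notin Y$, and $Y-x$ for $Y\setminus\{x\}$. Two sets are \emph{adjacent} if they have the form $Y+x$ and $Y+x'$ with $x\ne x'$. A \emph{colouring} on a finite set $\Omega$ is a function defined on all subsets of $\Omega$. It is \emph{proper} on a family of subsets if adjacent members of that family receive different colours. If $\varphi$ takes values in an abelian group, we put
\[
\partial_x\varphi(Y)=\varphi(Y+x)-\varphi(Y).
\]
We say that $x$ \emph{completes} a set $W$ at $Y$ if $x\in W\subseteq Y+x$.

A family of sets is \emph{connected} if its intersection graph is connected. Starting from any member of a connected family, we can cover its union by repeatedly adding a member that meets the union so far and contains a new point. We call this \emph{growing} the union.

We also use a consequence of Markov's inequality: if $S_1,S_2,\dots$ are nonnegative random variables, then there is an outcome in which
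\begin{equation}\label{eq:markov}
S_u\le2^{u+1}\,\mathsf E S_u\qquad\text{for all }u\ge1.
\end{equation}

Let $J\ge1$, let $\FF$ be a field of characteristic $2$ and order $L\ge2^J$, and let $E=(\FF\setminus\{0\})^J$. The elements of $E$ will index copies of a colouring, and the vectors of $\FF^J$ that have a zero coordinate will form the reserve.

\begin{lemma}\label{lem:shifts}
There are maps $t_e\colon\{0,1\}^J\to\FF^J$, $e\in E$, such that for all distinct $u,u'\in\{0,1\}^J$:
\begin{enumerate}[(a)]
\item the vector $e+t_e(u)+t_e(u')$ has a zero coordinate, and in particular $t_e(u)\ne t_e(u')$;
\item the map $e\mapsto e+t_e(u)+t_e(u')$ is at most $L$-to-one.
\end{enumerate}
\end{lemma}

\begin{proof}
To each binary word $w$ of length less than $J$ assign $\omega(w)\in\FF$, so that distinct words of the same length are assigned to distinct cosets of $\{0,1\}$. Put
\[
t_e(u)_j=\bigl(u_j+\omega(u_1\cdots u_{j-1})\bigr)e_j .
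\]
Let $i$ be the first position in which $u$ and $u'$ differ. The $j$th coordinate of $e+t_e(u)+t_e(u')$ is $e_j$ if $j<i$, and $0$ if $j=i$. If $j>i$, it is $e_j$ multiplied by
\[
1+u_j+u_j'+\omega(u_1\cdots u_{j-1})+\omega(u'_1\cdots u'_{j-1}),
\]
which is nonzero and independent of $e$. Both claims follow.
\end{proof}

Call $e,e'\in E$ \emph{close} if $e+t_e(u)+t_e(u')=e'+t_{e'}(w)+t_{e'}(w')$ for some $u\ne u'$ and $w\ne w'$. Each $e$ is close to at most $16^JL$ elements of $E$, one of which is $e$ itself.

Suppose that we are given colourings $\psi_e\colon2^\Omega\to G$ for $e\in E$, where $G$ is an abelian group, and a map $\kappa\colon2^\Omega\to\{0,1\}^J$, which we call the \emph{tag}. Regard $\Omega\times E$ as a union of copies of $\Omega$, and write $X_e$ for the part of a set $X$ in copy $e$. The \emph{product colouring} on $\Omega\times E$ is
\[
\Phi(X)=\Bigl(\sum_{e\in E}\psi_e(X_e),\ \sum_{e\in E}\bigl(|X_e|\,e+t_e(\kappa(X_e))\bigr)\Bigr)\in G\times\FF^J .
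\]
A point $x$ in copy $e$ \emph{changes the tag} at $Y$ if $\kappa(Y_e+x)\ne\kappa(Y_e)$.

\begin{lemma}\label{lem:product}
Suppose that $\Phi(Y+x)=\Phi(Y+x')$, where $x$ and $x'$ lie in copies $e$ and $e'$. Then $\partial_x\psi_e(Y_e)=\partial_{x'}\psi_{e'}(Y_{e'})$. Moreover:
\begin{enumerate}[(a)]
\item either both points change the tag and $e,e'$ are close, or neither does and $e=e'$;
\item if $e=e'$, then $\kappa(Y_e+x)=\kappa(Y_e+x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first component of $\partial_x\Phi(Y)$ is $\partial_x\psi_e(Y_e)$. The second is $e+t_e(\kappa(Y_e))+t_e(\kappa(Y_e+x))$. It equals $e$ if $x$ does not change the tag, and has a zero coordinate otherwise. This gives (a), and (b) follows because $t_e$ is injective.
\end{proof}

\section{Colouring a single cell}\label{sec:cell}

In Sections~\ref{sec:cell}--\ref{sec:large}, $\rho$ is a sufficiently small positive number, and asymptotic notation refers to $\rho\to0$. We write $\prob$ for the law of a random subset that contains each point independently with probability $\rho$.

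Put $\delta=1/30$. Choose odd integers $\alpha=\rho^{\delta-1}+O(1)$ and $\beta=\rho^{-2\delta}+O(1)$, and set
\[
V=\ZZ_\alpha\times\ZZ_\beta,\qquad \zeta=\bigl\lfloor(1-\rho^{0.01})\rho\alpha\beta\bigr\rfloor .
\]
Then $\zeta=\Theta(\rho^{-\delta})$, so $\zeta<\beta$. A \emph{cell} consists of the points of $V$ and $\zeta$ further points $z_1,\dots,z_\zeta$, the \emph{pointers}. A point $x=(x_1,x_2)\in V$ lies in \emph{row} $x_1$ and \emph{column} $x_2$. We will colour subsets of the cell by elements of $V$. The ratio of colours to points is
\begin{equation}\label{eq:ratio}
\frac{\alpha\beta}{\alpha\beta+\zeta}=1-\rho+O(\rho^{1.01}).
\end{equation}

Let $X$ be a subset of the cell. Its \emph{excess} $\mu(X)$ is $|X|$ minus the number of rows that $X$ meets. A \emph{token} is a set consisting either of one pointer or of two points in the same row. Thus $\mu(X)\ge1$ if and only if $X$ contains a token, and a union of two distinct tokens has excess at least $2$.

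A point of $X\cap V$ is \emph{lone} if it is the only point of $X$ in its column. We order the lone points by a fixed order of the columns. We call $X$ \emph{starved} if $\mu(X)=1$ and, for some $i$, the set $X$ contains $z_i$ but has fewer than $i$ lone points.

Put $\ell(x)=x$ for $x\in V$, and $\ell(z_i)=(0,i)$. Define
\[
f(X)=\sum_{x\in X}\ell(x)+\gamma(X)\in V,
\]
where $\gamma(X)=0$ except in the following two cases.
\begin{itemize}
\item If $\mu(X)=1$ and $X$ has two points $y,y'$ in one row, then $\gamma(X)=\bigl(0,-(y_2+y_2')/2\bigr)$.
\item If $\mu(X)=1$, $z_i\in X$, and $X$ has an $i$th lone point $y$, then $\gamma(X)=(y_1,0)-\ell(z_i)$.
\end{itemize}
Define a tag with values in $\{0,1\}^2$ by $\kappa(X)=(0,0)$ if $\mu(X)\le1$, and $\kappa(X)=(1,\pi)$ if $\mu(X)\ge2$, where $\pi$ is the parity of the number of pointers in $X$.

\begin{lemma}\label{lem:cell}
\begin{enumerate}[(a)]
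\item The colouring $(f,\kappa)$ is proper on the sets that are not starved.
\item Suppose that $\kappa(Y+x)\ne\kappa(Y)$. Then $Y$ contains a token, and $x$ completes another token at $Y$. The first coordinate of $\partial_xf(Y)$ is a sum, with signs $\pm1$, of the rows of at most two distinct points of $Y\cap V$.
\item A random subset is starved with probability at most $\exp(-\Omega(\rho^{-1/75}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y+x$ and $Y+x'$ be adjacent sets with the same tag, neither of them starved. If both have excess at least $2$, then $\gamma$ vanishes on both. The points $x,x'$ are both pointers or both in $V$, so $\ell(x)\ne\ell(x')$, and the sets have different values of $f$. We may therefore assume that both sets have excess at most $1$.

Suppose first that $\mu(Y)=0$. Then
\[
\partial_xf(Y)=\begin{cases}
(x_1,x_2)&\text{if $x\in V$ lies in a row that $Y$ does not meet},\\
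(y_1,(x_2-y_2)/2)&\text{if $x\in V$ lies in the row of $y\in Y$},\\
(y_1,0)&\text{if $x=z_i$ and $y$ is the $i$th lone point of $Y$}.
\end{cases}
\]
The points of $Y$ lie in distinct rows, and $x_2\ne y_2$ in the second case. So these values are all distinct.

Suppose next that $\mu(Y)=1$. Then $x$ and $x'$ are points of $V$ in rows that $Y$ does not meet. If $Y$ has two points in one row, then $\gamma(Y+x)=\gamma(Y+x')$, and we are done. Otherwise $Y$ contains a pointer $z_i$. If $x_2\ne x_2'$, the two values of $f$ differ in the second coordinate. If $x_2=x_2'$, then the same columns carry lone points in $Y+x$ and in $Y+x'$. Either the $i$th lone point is the same point of $Y$ in both sets, or it is $x$ in the first and $x'$ in the second. The first coordinates of the two values then differ by $x_1-x_1'$ or by $2(x_1-x_1')$, and both are nonzero.

(b) A change of tag forces $\mu(Y+x)=\mu(Y)+1\ge2$. This gives the first assertion, and shows that $\partial_xf(Y)=\ell(x)-\gamma(Y)$. The first coordinate of each of $\ell(x)$ and $\gamma(Y)$ is zero or the row of a point of $Y$. If the same point occurs in both, the two terms cancel.

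(c) The number of lone points is binomial, with mean
\[
\beta\alpha\rho(1-\rho)^{\alpha-1}\ge(1-\alpha\rho)\rho\alpha\beta\ge(1-\rho^{0.01}/2)\rho\alpha\beta .
\]
By Chernoff's bound, it is less than $\zeta$ with probability at most $\exp(-\Omega(\rho^{0.02-\delta}))$.
\end{proof}

\section{Removing conflicts}\label{sec:repair}

Let $L$ be the power of two with $\rho^{-1-\delta}\le L<2\rho^{-1-\delta}$, and let $\FF$ be the field of order $L$. Note that $\alpha\beta+\zeta=\Theta(L)$. In this section we prove the following.

\begin{proposition}\label{prop:block}
There is an absolute constant $a\ge10$ with the following property. For all sufficiently small $\rho$, there is a colouring on a set of $n_0=(\alpha\beta+\zeta)(L-1)^a$ points, with values in an abelian group of order $\alpha\beta L^a$, that is proper on a family $\cG$ with $\prob(X\notin\cG)\le n_0^{-10}$.
\end{proposition}

\subsection{Schemes}

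We take a bounded number of products, and keep track of small sets that account for all remaining conflicts. A constant $D>0$ is fixed throughout; its value is chosen in Section~\ref{ss:iterate}. Implicit constants may depend on $D$, on the number of products taken, and on the integer $u$ in (S4) below, but never on $\rho$.

A \emph{scheme} consists of a finite set $\Omega$, an elementary abelian $2$-group $H$, a colouring $\varphi=(\varphi^V,\varphi^H)\colon2^\Omega\to V\times H$, and the following data:
\begin{itemize}
\item families $\cW\subseteq\cA$ of nonempty subsets of $\Omega$ of size $O(1)$;
\item a function $h\colon\cA\to H$, and sets $\Lambda_x\subseteq H$ of size $O(1)$ for $x\in\Omega$;
\item a family $\cB$ of \emph{bad} subsets of $\Omega$.
\end{itemize}
The members of $\cW$ are the \emph{witnesses}; the other members of $\cA$ are witnesses from earlier stages. A \emph{cluster} is the union of a connected subfamily of $\cA$ that includes a witness. For $x\in T\subseteq\Omega$, we write
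\[
h(x,T)=\sum_{W\in\cA:\ x\in W\subseteq T}h(W).
\]
The scheme has \emph{parameters} $(a,c,d)$ if the following hold.
\begin{enumerate}[(S1)]
\item $|H|=L^a$ and $|\Omega|=(\alpha\beta+\zeta)(L-1)^a$.
\item If adjacent sets $Y+x$ and $Y+x'$ are not bad and have the same colour, then $x$ or $x'$ completes a witness at $Y$.
\item $\partial_x\varphi^H(Y)\in\Lambda_x+h(x,Y+x)$ for all $Y$ and all $x\notin Y$.
\item For each fixed $u$, the number of clusters of size $u$, multiplied by $\rho^{(1-c)u}$, is $O(|H|\rho^d)$.
\item $\prob(X\in\cB)=O(|H|\rho^D)$.
\end{enumerate}
The exponent $d$ measures how rare the witnesses are. The term $cu$ in (S4) makes large clusters rarer still.

\subsection{The first scheme}

\begin{lemma}\label{lem:first}
There is a scheme with parameters $(2,\delta,13/6)$.
\end{lemma}

\begin{proof}
Let $J=2$, and take one cell for each $e\in E$. Choose $\tau_e\in\ZZ_\alpha$ independently and uniformly. Let $\varphi$ be the product colouring formed from
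\[
\psi_e(X)=f(X)+|X|\,(\tau_e,0)
\]
and the tag of Section~\ref{sec:cell}. Thus $H=\FF^2$, and (S1) holds. Call a set bad if its part in some cell is starved; then (S5) follows from Lemma~\ref{lem:cell}(c). Property (S3) holds with $h=0$ and $\Lambda_x=\{e+t_e(w)+t_e(w'):w,w'\in\{0,1\}^2\}$, where $e$ is the cell of $x$.

Let $e\ne e'$ be close. A \emph{link} for $e,e'$ is a set of at most four points of these two cells, none of them a pointer, whose rows have a sum with signs $\pm1$ equal to $\tau_e-\tau_{e'}$. A witness is a union of two distinct tokens in cell $e$, one token in cell $e'$, and a link for $e,e'$. Put $\cA=\cW$.

Consider two sets as in (S2). By Lemmas~\ref{lem:product} and~\ref{lem:cell}(a), the points $x,x'$ lie in distinct close cells $e,e'$, and both change the tag. Moreover $\partial_x\psi_e(Y_e)=\partial_{x'}\psi_{e'}(Y_{e'})$. Comparing first coordinates and using Lemma~\ref{lem:cell}(b), we find a link contained in $Y$. The same lemma supplies the three tokens, one of which contains $x$. This proves (S2).

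To prove (S4), give each point the weight $q=\rho^{1-\delta}$, and give each set the product of the weights of its points. We have
\[
\zeta q=O(\rho^{1-2\delta}),\qquad \alpha\beta q=\Theta(\rho^{-2\delta}),\qquad \beta q=O(\rho^{1-3\delta}).
\]
By growing, a cluster of size $u$ is the union of a connected family of at most $u$ witnesses. Suppose that it meets $k$ cells, so $2\le k\le u$. The pairs $\{e,e'\}$ belonging to these witnesses form a connected graph on the $k$ cells. Fix a spanning tree. There are $O(L^2\cdot L^{k-1})$ choices for the cells and the tree. We select the points in three stages.

First select the union of all the tokens. It has excess at least $1$ in each cell and at least $2$ in one cell, so its total excess is at least $k+1$. The choices of a pointer have total weight $\zeta q$. The choices of $w\ge2$ points in a common row of a given cell have total weight at most $\alpha(\beta q)^w=O(\rho^{(1-5\delta)(w-1)})$. This stage therefore contributes $O(\rho^{(1-5\delta)(k+1)})$.

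Next select one link for each edge of the tree, together with its signs. The new points of each link contribute $O((\alpha\beta q)^4)$. The differences $\tau_e-\tau_{e'}$ along the edges of a tree are independent and uniform, so the $k-1$ equations hold with probability $\alpha^{-(k-1)}$. In expectation, this stage contributes $O(\rho^{(1-9\delta)(k-1)})$.

Finally select the remaining links in turn, for any fixed values of the $\tau_e$. There are $O(1)$ links without new points. If a link has new points, then the row of its last new point is determined by its other points and its signs. Such links contribute $O((\alpha\beta q)^3\beta q)=O(1)$.

The expected total weight of the clusters of size $u$ is therefore
\[
O\Bigl(L^2\rho^{2-10\delta}\sum_{k=2}^u\rho^{(1-15\delta)(k-1)}\Bigr)=O(L^2\rho^{3-25\delta})=O(|H|\rho^{13/6}).
\]
By~\eqref{eq:markov}, one choice of the $\tau_e$ satisfies (S4) for all $u$.
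\end{proof}

\subsection{Improving a scheme}

The next step must move every point that completes a witness into the reserve, even when it completes several overlapping witnesses. We achieve this by letting the tag count the points covered by witnesses. The tag then needs only logarithmically many bits to deal with clusters of a given size.

\begin{lemma}\label{lem:step}
Suppose that there is a scheme with parameters $(a,c,d)$, where $a\ge2$, $0<c<1$ and $d>2+\delta$. Let $J$ be a fixed positive integer with $c\,2^{J-1}\ge d$. Then there is a scheme with parameters
\[
\bigl(a+J,\ c/2,\ d+\min\{d-2-\delta,\ a-1\}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma=O(1)$ bound the sizes of the members of $\cA$, and put $R=\lceil D/c\rceil$.

\medskip\noindent\emph{The colouring.}
The \emph{core} of $X\subseteq\Omega$ is the union of the witnesses contained in $X$. Let $\kappa(X)\in\{0,1\}^J$ be the binary expansion of the size of the core modulo $2^J$. For $e\in E$ and $W\in\cW$, choose $\xi_e(W)\in H$ independently and uniformly. Let $\Phi$ be the product colouring on $\Omega\times E$ formed from $\kappa$ and
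\[
\psi_e(X)=\varphi(X)+\Bigl(0,\sum_{W\in\cW:\ W\subseteq X}\xi_e(W)\Bigr).
\]
The new group is $H'=H\times\FF^J$, so (S1) holds. We identify $H$ with the subgroup $H\times\{0\}$.

Call the copies in $\Omega\times E$ of members of $\cA$ \emph{old sets}, and the copies of members of $\cW$ \emph{old witnesses}. If $W\in\cA$, define $h'$ on its copy in copy $e$ to be $h(W)+\xi_e(W)$, where $\xi_e(W)=0$ for $W\notin\cW$. Let $h'$ vanish on all other sets. For $x$ in copy $e$, put
\[
\Lambda'_x=\Lambda_x\times\{e+t_e(w)+t_e(w'):w,w'\in\{0,1\}^J\}.
\]
Then (S3) holds for any family $\cA'$ that includes the old sets.

Declare $X\subseteq\Omega\times E$ bad if some $X_e$ belongs to $\cB$ or contains a cluster of size at least $R$. By growing, such a cluster contains a cluster of size between $R$ and $R+\sigma$. By (S4), a given $X_e$ contains one with probability $O(|H|\rho^{d+cR})$. A union bound over $e$ proves (S5).

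\medskip\noindent\emph{The new witnesses.}
A \emph{star} is a pair $(x,T)$ in which $T$ is a union of old sets containing $x$, at least one of which is an old witness. In particular $T$ is a cluster in one copy. The family $\cW'$ consists of the following sets.
\begin{enumerate}[(I)]
\item The sets $T$ for which some $(x,T)$ is a star and $2^J\le|T|\le2^J+\sigma$.
\item The sets $T\cup(T'-x')$, where $(x,T)$ and $(x',T')$ are stars in close copies, $|T|,|T'|<R$, $x\notin T'$, $x'\notin T$, and
\begin{equation}\label{eq:collision}
\lambda+h'(x,T)=\lambda'+h'(x',T')
\end{equation}
for some $\lambda\in\Lambda_x$ and $\lambda'\in\Lambda_{x'}$.
\end{enumerate}
These sets have size $O(1)$. Let $\cA'$ consist of the old sets and the members of $\cW'$.

Consider two sets $Y+x$, $Y+x'$ as in (S2) for $\Phi$, and suppose that neither point completes a set of type (I). Then the old witnesses completed by $x$ cover fewer than $2^J$ points. If there are any, adding $x$ increases the size of the core by between $1$ and $2^J-1$; otherwise it leaves the core unchanged. So $x$ changes the tag if and only if it completes an old witness, and likewise for $x'$.

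Apply Lemma~\ref{lem:product}. If neither point changes the tag, then they lie in the same copy $e$ and $\varphi(Y_e+x)=\varphi(Y_e+x')$, which contradicts (S2) for the old scheme. So both change the tag, and their copies are close. Let $T$ and $T'$ be the unions of the old sets completed at $Y$ by $x$ and by $x'$, respectively. Then $(x,T)$ and $(x',T')$ are stars. Both have fewer than $R$ points, because neither $Y+x$ nor $Y+x'$ is bad. Clearly $x\notin T'$ and $x'\notin T$. Lemma~\ref{lem:product} and (S3) give~\eqref{eq:collision}. Hence $x$ completes the type (II) set $T\cup(T'-x')$, and (S2) holds.

\medskip\noindent\emph{Describing a new cluster.}
Let $U$ be a cluster of size $u$ in the new scheme. It is the union of a connected family $\cF\subseteq\cA'$ that has at most $u$ members and includes a member of $\cW'$. For each member of $\cF\cap\cW'$, fix data as in (I) or (II) that produce it.

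Let $\cO$ consist of the members of $\cF\setminus\cW'$ and, for each of the chosen stars $(x,T)$, all old sets $W$ with $x\in W\subseteq T$. Let $\widehat U$ be the union of $\cO$. It is obtained from $U$ by adding $v\le u$ points, each of which is the point $x'$ of a type (II) witness. Let $U_1,\dots,U_k$ be the unions of the connected components of $\cO$. They partition $\widehat U$, and each chosen star lies in one of them.

For each type (II) witness in $\cF$, join the components that contain its two stars. The resulting graph is connected, because $\cF$ is connected. It follows that every component contains a star, and so is a cluster of the old scheme in one copy. Fix a spanning tree, and number the components so that each $U_i$ with $i>1$ is joined in the tree to an earlier one.

A \emph{description} of $U$ consists of $U_1,\dots,U_k$, the tree, the subset $U\subseteq\widehat U$, and the data chosen for the members of $\cF\cap\cW'$. Given $U_1,\dots,U_k$, there are $O(1)$ possible descriptions. The set of possible descriptions does not depend on the variables $\xi_e(W)$. A description produces a cluster only if all of its equations~\eqref{eq:collision} hold.

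These are linear equations over $\FF_2$ in the $H$-valued variables $\xi_e(W)$. Let $\nu$ be the rank of their linear parts, so that they all hold with probability at most $|H|^{-\nu}$. The variables on the left of~\eqref{eq:collision} belong to old witnesses that contain $x$ and avoid $x'$, and those on the right to old witnesses that contain $x'$. Each side has at least one variable, and no variable cancels. In particular, $\nu\ge1$ if there is a witness of type (II). We claim that
\begin{equation}\label{eq:rank}
\nu\ge\max\{k-1,\,v\}.
\end{equation}
The equation of the tree edge that attaches $U_i$ has a variable belonging to an old witness in $U_i$. That variable occurs in none of the equations attaching $U_2,\dots,U_{i-1}$. So $\nu\ge k-1$.

Next, for each $x'\in\widehat U\setminus U$, select one equation in which it plays the role of $x'$. This equation has a variable whose old witness contains $x'$. The old witnesses in any other selected equation lie in $U+x''$ for some $x''\ne x'$, so the variable does not occur there. Thus $\nu\ge v$, which proves~\eqref{eq:rank}.

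\medskip\noindent\emph{Counting the new clusters.}
We have $u=|\widehat U|-v$ and $v\le\nu$. The contribution of a description to the expected value of the quantity in (S4) is therefore at most
\begin{equation}\label{eq:contribution}
\rho^{(1-c/2)u}\,|H|^{-\nu}\le(\rho|H|)^{-\nu}\,\rho^{c|\widehat U|/2}\prod_{i=1}^k\rho^{(1-c)|U_i|}.
\end{equation}
Note that $\rho|H|\ge\rho^{1-a}\ge1$. There are at most $L^J$ choices for the copy containing $U_1$, and $O(L)$ choices for the copy containing each later $U_i$. Within a given copy, the sum of $\rho^{(1-c)|U_i|}$ over the possible $U_i$ is $O(|H|\rho^d)$, by (S4). We sum~\eqref{eq:contribution} in three cases.
\begin{itemize}
\item If $k\ge2$, then $\nu\ge k-1$, and the sum is
\[
O\bigl(|H'|\rho^d\,(L\rho^{d-1})^{k-1}\bigr)=O\bigl(|H'|\rho^{2d-2-\delta}\bigr).
\]
\item If $k=1$ and there is a witness of type (II), then $\nu\ge1$, and the sum is $O(|H'|\rho^{d+a-1})$.
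\item Otherwise $k=1$ and there is a witness of type (I). Then $c|\widehat U|/2\ge c\,2^{J-1}\ge d$, and the sum is $O(|H'|\rho^{2d})$.
\end{itemize}
So (S4) holds in expectation with the stated parameters. By~\eqref{eq:markov}, one choice of the $\xi_e(W)$ satisfies it for all $u$.
\end{proof}

\subsection{Iteration}\label{ss:iterate}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Start from Lemma~\ref{lem:first}, and apply Lemma~\ref{lem:step} with $J=2i+8$ at step $i=0,1,\dots$. The successive parameters are
\[
a_i=i^2+7i+2,\qquad c_i=2^{-i}/30,\qquad d_i=2+\delta+y_i,
\]
where $y_0=2/15$ and $y_{i+1}=y_i+\min\{y_i,\,a_i-1\}$. Since $d_i\le3\cdot2^i\le c_i2^{2i+7}$, every application is valid.

The sequence $y_i$ doubles as long as $y_i<a_i-1$, so $y_i\ge a_i-1$ for some $i\ge2$. This inequality then persists, because $2(a_i-1)\ge a_{i+1}-1$ for $i\ge2$. From that point on, $y_{i+1}=y_i+a_i-1$, and hence $d_i/a_i\to\infty$. Fix $i$ such that $a=a_i\ge10$ and $d_i\ge30a$. This choice does not depend on $D$, so we may carry out the construction with $D=30a$.

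In the resulting scheme, let $\cG$ consist of the sets that are not bad and contain no witness. By (S2), the colouring is proper on $\cG$. Each witness is a cluster of bounded size, so (S4) and (S5) give
\[
\prob(X\notin\cG)=O(L^a\rho^{30a})=O(L^{-14a}),
\]
where we used $L\le\rho^{-2}$. As $n_0=\Theta(L^{a+1})$, this is at most $n_0^{-10}$ for small $\rho$.
\end{proof}

\section{Partial Steiner systems}\label{sec:large}

Proposition~\ref{prop:block} provides a colouring on a set whose size depends only on $\rho$. Its failure probability is small enough that a much simpler argument now applies, and this argument can be repeated indefinitely. Put $L_j=2^jL$.

\begin{lemma}\label{lem:large}
For every $j\ge0$, there is a colouring on a set of $n_j$ points, with values in an abelian group $G_j$, that is proper on a family $\cG_j$ and satisfies
\[
n_j\ge L_j^{10},\qquad \prob(X\notin\cG_j)\le n_j^{-10},\qquad \frac{|G_j|}{n_j}=1-\rho+O(\rho^{1.01}).
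\]
Here $n_{j+1}=n_j(L_j-1)^2$, and the implicit constant is absolute.
\end{lemma}

\begin{proof}
For $j=0$ we use Proposition~\ref{prop:block}. The construction below gives $|G_{j+1}|=|G_j|L_j^2$, so that
\[
\frac{|G_j|}{n_j}=\frac{\alpha\beta}{\alpha\beta+\zeta}\Bigl(\frac L{L-1}\Bigr)^a\prod_{i<j}\Bigl(\frac{L_i}{L_i-1}\Bigr)^2 .
\]
The last assertion follows from~\eqref{eq:ratio}, since $\sum_i1/L_i=O(\rho^{1+\delta})$. In particular, $n_j\le2|G_j|$.

Let $\varphi$ be the colouring at stage $j$, on the set $\Omega$. Fix an injection $\iota\colon\Omega\to G_j\times\ZZ_2$. For $X\in\cG_j$, put $\psi(X)=\varphi(X)$ and $\kappa(X)=(0,0)$. For $X\notin\cG_j$, write $\sum_{x\in X}\iota(x)=(g,\pi)$, and put $\psi(X)=g$ and $\kappa(X)=(1,\pi)$. Then $(\psi,\kappa)$ is proper on all subsets of $\Omega$. Form the product colouring with $J=2$, the field of order $L_j$, and $\psi_e=\psi$ for all $e$.

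Call a subset of $\Omega$ \emph{suspect} if it differs in at most one point from a set outside $\cG_j$. If adjacent sets $X=Y+x$ and $Y+x'$ have the same product colour, then by Lemma~\ref{lem:product} the points $x,x'$ lie in distinct copies $e,e'$, and both change the tag. Hence $X_e$ and $X_{e'}$ are suspect. So the product colouring is proper on the family $\cG_{j+1}$ of sets that are suspect in at most one copy.

Adding or removing a point changes the probability of a set by a factor of at most $1/\rho$. A random subset of $\Omega$ is therefore suspect with probability at most $(1+n_j/\rho)n_j^{-10}\le2L_jn_j^{-9}$. It follows that
\[
\prob(X\notin\cG_{j+1})\le4L_j^6n_j^{-18}\le(n_jL_j^2)^{-10}\le n_{j+1}^{-10},
\]
where the second inequality uses $n_j\ge L_j^{10}$. Finally, $n_{j+1}\ge2^{10}n_j\ge L_{j+1}^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Put $\rho=r/n$ and $\varepsilon=1/(2a+4)$, with $a$ as in Proposition~\ref{prop:block}. If $\rho$ is bounded below by an absolute constant, the partition of Graham and Sloane suffices, provided that $C$ is large. So we may assume that $\rho$ is small enough for Lemma~\ref{lem:large} to apply.

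Since $\rho\ge n^{-\varepsilon}$, we have $n_0\le\rho^{-2a-2}\le\rho^2n$. Choose $j$ with $n_j\le\rho^2n<n_{j+1}$, and let $\varphi$ be the colouring at stage $j$. Note that $n\le n_jL_j^4\le n_j^2$.

Split $[n]$ into $Q=\lfloor n/n_j\rfloor$ blocks of size $n_j$ and a remainder of fewer than $n_j\le2|G_j|$ points. Give the points of the remainder distinct labels in $G_j\times\{0,Q+1\}\subseteq G_j\times\ZZ_{Q+2}$. If $X$ has parts $X_1,\dots,X_Q$ in the blocks, colour it by
\[
\sum_{i=1}^Q\bigl(\varphi(X_i),\,i|X_i|\bigr)\in G_j\times\ZZ_{Q+2}
\]
plus the sum of the labels of its points in the remainder. When a point is added, the change in the second coordinate identifies its block, or shows that it lies in the remainder. The colouring is therefore proper on the sets $X$ with $X_i\in\cG_j$ for all $i$. The number of colours is
\[
(Q+2)|G_j|\le(n+2n_j)\frac{|G_j|}{n_j}\le n\bigl(1-\rho+O(\rho^{1.01})\bigr)=n-r+O\bigl(r\rho^{0.01}\bigr).
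\]

A random subset has some part outside $\cG_j$ with probability at most $Qn_j^{-10}\le n^{-4}$. Its most likely size is $r$, so it has size $r$ with probability at least $1/(n+1)$. Given that size, it is uniformly distributed. Thus at most a fraction $(n+1)n^{-4}\le n^{-2}$ of the $r$-sets are excluded. The colour classes of the others are partial Steiner systems.
\end{proof}

\section{General matroids}\label{sec:upper}

It remains to bound $m(n,r)$ from above. Write $N=\binom nr$. We use the encoding of Bansal, Pendavingh and van der Pol~\cite{BPP}, in the form recorded in~\cite[Section~2]{PP}.

\begin{lemma}[\cite{BPP,PP}]\label{lem:encoding}
Let $0<r\le n/2$ and
\[
k=\Bigl\lceil\frac{\ln(r(n-r)+1)+1}{r(n-r+1)}\,N\Bigr\rceil .
\]
To each matroid $M$ of rank $r$ on $[n]$ one can assign a family $S$ of at most $k$ sets of size $r$, and a collection $\mathcal Z$ of at most $2k$ pairs $(F,r_M(F))$ with $F$ a flat of $M$, such that the following hold. The family $S$ determines a family $A$ of at most $N/(n-r+1)$ sets of size $r$, and $(S,\mathcal Z)$ determines which $r$-sets outside $A$ are non-bases of $M$.
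\end{lemma}

In~\cite{BPP,PP}, the flats are chosen from among all $2^n$ subsets. When $r/n$ is small, $N$ is exponentially smaller than $2^n$, and we need a more economical description of them.

\begin{proposition}\label{prop:upper}
If $n^{4/5}\le r\le n/2$, then $\log_2m(n,r)\le\bigl(1+O(n^{-1/2})\bigr)N/(n-r+1)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Put $t=\lceil n^{1/4}\rceil$. Call a flat of $M$ \emph{short} if it is the union of a flat of rank at most $20$ and a set of at most $r+t$ elements.

Let $F$ be a flat that is not short, and let $I$ be a basis of $F$. Every flat of rank at most $20$ contained in $F$ misses more than $t$ elements of $F\setminus I$. Choosing elements one at a time, each outside the closure of its predecessors, we find at least $t^{21}/21!\ge n^5$ independent $21$-subsets of $F\setminus I$. Extending these by elements of $I$ gives $n^5$ distinct bases of $F$. An independent set spans only one flat, so the number of flats that are not short is at most
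\[
n^{-5}\sum_{i\le r}\binom ni\le n^{-4}N .
\]

We now describe $M$. First list its flats of rank at most $20$, which takes $O(n^{22})$ bits. Next list the members of $\mathcal Z$ whose flats are not short, which takes $O(n^{-3}N)$ bits. Each remaining member of $\mathcal Z$ is specified by an entry of the first list, a set of at most $r+t$ elements, and a rank. There are at most $n^{t+25}N$ such triples. Since $N/k\le n^2$, a set of at most $2k$ triples can be specified using
\[
O\bigl(k\log(n^{t+25}N/k)\bigr)=O(kt\log n)
\]
bits, and the same bound covers $S$. Finally, at most $N/(n-r+1)$ bits record which members of $A$ are non-bases. By Lemma~\ref{lem:encoding}, these data determine $M$. The proposition follows, because $kt\log n=O\bigl(Nn^{1/4}\log^2n/(rn)\bigr)=O(Nn^{-3/2})$ and $N$ grows faster than any power of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varepsilon$ as in the proof of Theorem~\ref{thm:partition}, and note that $\varepsilon\le1/5$. The lower bound follows from Corollary~\ref{cor:code} and~\eqref{eq:knuth}. The upper bound is Proposition~\ref{prop:upper}.
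\end{proof}

\section{Final remarks}\label{sec:final}

For small $\rho$, the bounds of Theorem~\ref{thm:old} leave a relative gap of order $\rho$. Theorem~\ref{thm:main} reduces this to $O(\rho^{1.01})$, and extends the estimate to all matroids. By duality, it also applies to matroids and sparse paving matroids of corank $r$.

We have not tried to optimise the exponent $1.01$. There is, however, a natural limit to the method. The first product diverts a proportion of order at least $\rho^2$ of all extensions into the reserve, and the colours that they leave behind are not reused. Going beyond $\rho^2$ would require a cell that deals correctly with several tokens at once. We expect that such cells exist, and that the Johnson bound is correct to all orders.

\begin{conjecture}
For every $K$ there is a constant $C_K$ such that, for each fixed $0<\rho\le1/2$ and $r=\lfloor\rho n\rfloor$,
\[
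A(n,4,r)\ge(1-C_K\rho^K)\,\frac1{n-r+1}\binom nr\qquad\text{for all sufficiently large }n.
\]
\end{conjecture}

We do not know whether the Johnson bound is asymptotically attained for any fixed $\rho>0$. By~\eqref{eq:knuth} and~\cite{BPP}, attaining it at $\rho=1/2$ would show that the binary logarithm of the number of all matroids on $[n]$ is $(2+o(1))\binom n{\lfloor n/2\rfloor}/n$. Our construction relies on tokens being rare, and does not decide this question.

\end{document}
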